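# A short proof of the Desrosiers–Forrester edge limits for spiked Wishart and Gaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desrosiers and Forrester described the correlation kernels of the Laguerre and Gaussian unitary ensembles with a source of finite rank, at finite size and at the hard and soft edges. We prove these results starting from the eigenvalue density. All the edge limits follow from one comparison of integrands on contours that do not depend on the matrix size. The proof uses no localisation at a saddle point, no multiple orthogonal polynomials, and no asymptotics of the unperturbed ensembles. Its error bounds are uniform in the spikes.

## 1. The theorem

Consider the eigenvalue density proportional to

$$
\det[e^{-a_jx_k}]_{j,k=1}^N\ \prod_{j<k}\frac{x_k-x_j}{a_k-a_j}\ \prod_k e^{-V(x_k)},
$$

extended by continuity to coinciding $a_j$. There are two cases.

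* **(L)** $V(x)=x-\alpha\log x$ on $(0,\infty)$, with $\alpha\ge0$ an integer and all $a_j>-1$. Put $E(z)=(1+z)^{N+\alpha}$.
* **(H)** $V(x)=x^2$ on $\mathbb R$. Put $E(z)=e^{-z^2/4}$.

The source has rank at most $r$, that is, $a_j=0$ for $j>r$.

Write $[dz]=dz/(2\pi \mathrm i)$. For a function $F$ and disjoint contours $\Gamma,\Sigma$, define

$$
K[F](x,y)=\int_\Gamma[dz]\int_\Sigma[dw]\,\frac{e^{-xz+yw}}{w-z}\,\frac{F(z)}{F(w)},
$$

$$
f[F](x)=\int_\Gamma e^{-xz}F(z)\,[dz],\qquad g[F](y)=\int_\Sigma \frac{e^{yw}}{F(w)}\,[dw].
$$

In a product $f[\cdot]\,g[\cdot]$, the first factor is evaluated at the first variable and the second factor at the second.

**The finite kernels.** Put $G_N(z)=E(z)z^{r-N}$ and $P_i(z)=\prod_{k\le i}(z-a_k)$. Let $\Gamma$ be a positive loop around $0,a_1,\dots,a_r$. Let $\Sigma$ lie to its left: a small positive circle about $-1$ in case (L), and an upward vertical line in case (H). Set

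$$
\bar{\mathcal K}_N=K[G_N/P_r],\qquad \mathcal K_N(x,y)=e^{(V(y)-V(x))/2}\,\bar{\mathcal K}_N(x,y).
$$

**The limit kernels.** Given real $s_1,\dots,s_r$ and $0\le q\le r$, put

$$
S_i(z)=\prod_{k\le i}(z-s_k),\qquad \delta=\sum_{i=q+1}^r\frac1{1+|s_i|}.
$$

The limit kernel is $K[G/S_q]$, with the following data.

* *Hard edge.* $G(z)=z^ne^{1/(4z)}$, where $n=\alpha+r$. Here $\Sigma$ is the positive unit circle, and $\Gamma$ is a positive loop around $\Sigma$ and $s_1,\dots,s_q$.
* *Soft edge.* $G(z)=e^{z^3/3}$. Here $\Gamma$ runs from $\infty e^{\pi \mathrm i/3}$ to $\infty e^{-\pi \mathrm i/3}$, to the left of $s_1,\dots,s_q$. The contour $\Sigma$ runs from $\infty e^{-2\pi \mathrm i/3}$ to $\infty e^{2\pi \mathrm i/3}$, to the left of $\Gamma$.

The soft-edge scaling constants are:

| | $A$ | $B$ | $z_0$ | $\varepsilon$ |
|---|---|---|---|---|
| (L) | $4N$ | $2(2N)^{1/3}$ | $-1/2$ | $(2N)^{-1/3}$ |
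| (H) | $\sqrt{2N}$ | $2^{-1/2}N^{-1/6}$ | $-\sqrt{2N}$ | $N^{-1/3}$ |

**Theorem.** Fix $\alpha,r,q$, a number $M\ge0$ and a compact interval $I$.

**(A) Finite size.** Both $\bar{\mathcal K}_N$ and $\mathcal K_N$ are correlation kernels of the ensemble, and

$$
\bar{\mathcal K}_N=K[G_N]+\sum_{i=1}^r f[G_N/P_i]\,g[G_N/P_{i-1}]. \tag{1}
$$

Here $K[G_N]$ is the kernel without source of size $N-r$, with parameter $\alpha+r$ in case (L).

**(B) Hard edge.** In case (L), let $a_i=4Ns_i$ with $s_i\ge0$, and let $I\subset(0,\infty)$. Then

$$
\frac1{4N}\bar{\mathcal K}_N\Big(\frac X{4N},\frac Y{4N}\Big)=K[G/S_q](X,Y)+O(N^{-1}+\delta).
$$

**(C) Soft edge.** In either case, let $a_i=z_0+s_i/B$ with $s_i\ge-M$. Then

$$
B\,\mathcal K_N(A+BX,A+BY)=K[G/S_q](X,Y)+O(N^{-1/3}+\delta).
$$

Both estimates hold as $N\to\infty$, uniformly in $X,Y\in I$ and in the $s_i$, which may depend on $N$.

**(D) Forms of the limit.** At either edge, with $F=G/S_q$,

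$$
K[F]=K[G]+\sum_{i=1}^q f[G/S_i]\,g[G/S_{i-1}], \tag{2}
$$

$$
(X-Y)K[F]=W-\sum_{i=1}^q f[F/(z-s_i)]\;g[(z-s_i)F]. \tag{3}
$$

At the hard edge, with $\xi=\sqrt X$ and $\eta=\sqrt Y$,

$$
W=n\,f[F/z]\,g[zF]-\tfrac14f[F/z^2]\,g[zF]-\tfrac14f[F/z]\,g[z^2F],
$$

$$
K[G]=\Big(\frac YX\Big)^{n/2}\,\frac{J_n(\xi)\,\eta J_n'(\eta)-\xi J_n'(\xi)\,J_n(\eta)}{2(X-Y)}.
$$

At the soft edge,

$$
W=f[F]'\,g[F]-f[F]\,g[F]',\qquad K[G]=\frac{\mathrm{Ai}(X)\mathrm{Ai}'(Y)-\mathrm{Ai}'(X)\mathrm{Ai}(Y)}{X-Y}.
$$

### Relation to the original statements

The theorem contains both theorems of [DF] (Theorems 15 and 17), each in all three of its forms. It also contains their Propositions 11, 12 and 18.

In [DF], $s_1,\dots,s_q$ are fixed and the other spikes escape to infinity. At the hard edge these are $a_i=(4N)^2h_i$ with $h_i>0$, so $\delta=O(N^{-1})$. At the soft edge, the hypothesis "$a_i\gg z_0$" means in their proof that $s_i$ is a positive multiple of $N^{1/3}$, so $\delta=O(N^{-1/3})$.

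Theorem 17 of [DF] is printed with error $O(1/N)$. This is a misprint for the $O(N^{-1/3})$ with which its proof ends. We show in §7 that $N^{-1/3}$ cannot be improved.

The special functions of [DF] are as follows. Let $\boldsymbol\mu$ list the multiplicities of $s_1,\dots,s_q$, and put $\alpha'=n-q$. At the hard edge,

$$
\widetilde J^{(i)}=f[G/S_i],\qquad J^{(i)}=g[G/S_{i-1}],
$$

$$
\widetilde{\mathcal J}^{\alpha'+k}_{\boldsymbol\mu}(\xi)=(2\xi)^{\alpha'+k}f[z^{k-1}F](X),\qquad
\mathcal J^{\alpha'+k}_{\boldsymbol\mu}(\eta)=(2\eta)^{-\alpha'-k}g[z^{k+1}F](Y).
$$

At the soft edge,

$$
\widetilde{\mathrm{Ai}}^{(i)}=-f[G/S_i],\quad \mathrm{Ai}^{(i)}=-g[G/S_{i-1}],\quad
\widetilde{\mathcal Ai}_{\boldsymbol\mu}=-f[F],\quad \mathcal Ai_{\boldsymbol\mu}=g[F].
$$

Thus (2) is their first form, and the definition of $K[F]$ is their second. Grouping equal spikes in (3) gives their third. In that form the printed sum should run over the distinct spikes, and one superscript $\alpha$ should read $\alpha'$.

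## 2. Earlier proofs, and what is new

**Soft edge.** The limit is due to Baik, Ben Arous and Péché [BBP] for (L). For (H) it is due to Péché [P] when $s_i=0$, and to [DF] for more general spikes.

The proof in [DF] starts from (1) and quotes the known limit of the unperturbed kernel. It then applies the saddle point method to the $2r$ remaining functions, separately for each ensemble. The tail estimates are omitted, and escaping spikes need a further step.

The shortest direct treatment I know is that of Borodin and Péché [BP, §5]. They complete truncated rays by circular arcs and check monotonicity on each piece. They then cut out a shrinking neighbourhood of the saddle point and expand there. The operator method of Bloemendal and Virág [BV] gives convergence in law rather than these kernel estimates.

**Hard edge.** The spiked limit is due to [DF], who again use (1) and the unperturbed limit. Direct rescaling of the double integral is used in [HHN] for the Bessel limit and its $1/N$ correction, and in [FL, ACLS] for perturbed product ensembles. For bounded $s_i$, our §5 is that argument. However, no fixed loop can surround escaping spikes.

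**What is new.** The simplification rests on two points.

1. In both ensembles the rescaled soft-edge exponent is *exactly* an average of $z^3/(3(1-tz))$ over $|t|\le\varepsilon$. This formula gives both the cubic approximation and the decay along the whole contour (Lemma 2). No integral is split into a local part and a tail, and one estimate covers both ensembles.
2. One open contour stays at distance at least $c(1+|s|)$ from every admissible spike $s$. On it the spikes need no asymptotic analysis, whether they are bounded, coincident or escaping, at either edge (Lemma 1).

The unperturbed Bessel and Airy limits come out as the case $r=0$. The uniform error term $\delta$ covers every speed of escape.

**Borrowed ideas.** Monotonicity of such exponents along rays at angle $\pi/4$ appears in [BCF] for a polymer model and in [WY, §5.2] for a deformed GUE. There it is combined with a separate local expansion. The finite double integrals go back to [ZJ] and [BBP], and our derivation uses the derivative structure emphasised in [CZ]. Identities (4) and (5) below are the ones used in [DF]. Everything we use from these sources is proved here.

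Beyond textbook analysis, we quote only the following standard fact [B, §2]. Suppose a probability density is proportional to $\det[\phi_j(x_k)]\det[\chi_j(x_k)]$, and $\int\phi_j\chi_k=\delta_{jk}$. Then it is determinantal with kernel $\sum_j\phi_j(x)\chi_j(y)$.

## 3. The algebra: proof of (A) and (D)

**The kernel.** First let $a_1,\dots,a_N$ be arbitrary and distinct. Let $\ell_j$ be the polynomial of degree $N-1$ with $\ell_j(a_k)=\delta_{jk}$. The residue of $P_N(w)/((w-z)P_N(z))$ at $z=a_j$ is $\ell_j(w)$. Hence

$$
K[E/P_N](x,y)=\sum_{j=1}^N E(a_j)e^{-a_jx}\,\chi_j(y),\qquad \chi_j=\ell_j(d/dy)\,\omega,\qquad \omega=g[E].
$$

Here $\omega(y)=y^{N+\alpha-1}e^{-y}/(N+\alpha-1)!$ in case (L), and $\omega(y)=e^{-y^2}/\sqrt\pi$ in case (H). In both cases $\int e^{-ay}\omega(y)\,dy=1/E(a)$. Integration by parts produces no boundary terms, so

$$
\int E(a_k)e^{-a_ky}\chi_j(y)\,dy=\ell_j(a_k)=\delta_{jk}.
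$$

Each $\chi_j$ is $e^{-V}$ times a polynomial of degree less than $N$, and the $\chi_j$ are independent by biorthogonality. The density is therefore proportional to $\det[e^{-a_jx_k}]\det[\chi_j(x_k)]$, and $K[E/P_N]$ is a correlation kernel.

This extends to coinciding $a_j$ by continuity. The factor $e^{(V(y)-V(x))/2}$ cancels in determinants.

**Two identities.** Since $\frac{w-s}{(w-z)(z-s)}=\frac1{w-z}+\frac1{z-s}$, we have

$$
K[F/(z-s)]=K[F]+f[F/(z-s)]\,g[F]. \tag{4}
$$

Iterating (4) gives (1) and (2). The description of $K[G_N]$ is read off from the definition of $G_N$. This proves (A).

Next put $\varphi=F'/F$ and apply $\partial_z+\partial_w$ to the integrand of $K[F]$. The result integrates to zero, and the operator annihilates $1/(w-z)$. Thus

$$
(X-Y)K[F]=\int_\Gamma[dz]\int_\Sigma[dw]\;e^{-Xz+Yw}\,\frac{F(z)}{F(w)}\,\frac{\varphi(z)-\varphi(w)}{w-z}. \tag{5}
$$

For $F=G/S_q$, the last quotient is $-\sum_{i\le q}\frac1{(z-s_i)(w-s_i)}$ plus

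$$
\frac n{zw}-\frac1{4z^2w}-\frac1{4zw^2}\quad\text{(hard edge)},\qquad -z-w\quad\text{(soft edge)}.
$$

This proves (3).

To identify $K[G]$, take $q=0$ in (3). At the soft edge, $f[G]=-\mathrm{Ai}$ and $g[G]=\mathrm{Ai}$. At the hard edge, the generating function $e^{x(u-1/u)/2}=\sum_m J_m(x)u^m$ gives

$$
f[G/z^{k+1}]=(2\xi)^{k-n}J_{n-k}(\xi),\qquad g[z^{k+1}G]=(2\eta)^{n+k}J_{n+k}(\eta).
$$

Now use $xJ_{n\mp1}(x)=nJ_n(x)\pm xJ_n'(x)$. This proves (D). ∎

## 4. One comparison lemma

Let $C(R,\theta)$ consist of the two rays $\rho e^{\pm \mathrm i\theta}$, $\rho\ge R$, joined by the arc of $|z|=R$ that passes through $-R$. Put $R=M+3$. From now on:

* $\Gamma=C(R,\pi/4)$, oriented from the upper ray to the lower one;
* at the hard edge, $\Sigma$ is the positive unit circle;
* at the soft edge, $\Sigma=C(2R,3\pi/4)$, oriented upward.

On these contours $|z|$, $|w|$ and $|w-z|$ are all at least $1$.

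By Cauchy's theorem, the limit kernels can be computed on them. At the hard edge, this is because $e^{-Xz}$ decays exponentially in $|\arg z|\le\pi/4$. At the soft edge, the ends of the contours turn through sectors in which $e^{z^3/3}$ and $e^{-w^3/3}$ decay.

Define

$$
\|u\|_\Gamma=\sup_{X\in I}\int_\Gamma|e^{-Xz}z^ru(z)|\,|dz|,\qquad
\|u\|_\Sigma=\sup_{Y\in I}\int_\Sigma|e^{Yw}w^ru(w)|\,|dw|.
$$

At both edges, $\|G\|_\Gamma$ and $\|1/G\|_\Sigma$ are finite.

**Lemma 1.** Suppose $\|\tilde G-G\|_\Gamma+\|1/\tilde G-1/G\|_\Sigma=O(\gamma)$, where $0<\gamma\le1$. Then

$$
K[\tilde G/S_r]=K[G/S_q]+O(\gamma+\delta),
$$

uniformly in $X,Y\in I$ and $s_1,\dots,s_r\ge-M$.

*Proof.* Let $z\in\Gamma$. If $-M\le s\le0$, then $|z-s|\ge3$. If $s\ge0$, then $|z-s|\ge\max(|z|,s)/\sqrt2$, because $|\arg z|\ge\pi/4$. So $|z-s|\ge c(1+|s|)$ with $c=c(M)>0$, and

$$
\frac{w-s}{z-s}=1+\frac{w-z}{z-s}=1+O\Big(\frac{|zw|}{1+|s|}\Big).
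$$

The products $\Pi_i=S_i(w)/S_i(z)$ therefore satisfy $\Pi_r=O(|zw|^r)$ and $\Pi_r-\Pi_q=O(\delta|zw|^r)$. The difference of the two kernels is the integral of $e^{-Xz+Yw}/(w-z)$ times

$$
\frac{\tilde G(z)-G(z)}{\tilde G(w)}\,\Pi_r
+G(z)\Big(\frac1{\tilde G(w)}-\frac1{G(w)}\Big)\Pi_r
+\frac{G(z)}{G(w)}\,(\Pi_r-\Pi_q).
$$

Since $|w-z|\ge1$, the three terms contribute $O(\gamma)$, $O(\gamma)$ and $O(\delta)$. ∎

## 5. The hard edge: proof of (B)

Substitute $z\to4Nz$ and $w\to4Nw$. The left side of (B) becomes exactly $K[\tilde G/S_r](X,Y)$, where

$$
\tilde G(z)=z^n\Big(1+\frac1{4Nz}\Big)^{N+\alpha}.
$$

Enlarge the $z$-loop until it surrounds the unit disc. Crossing the $w$-circle changes nothing: the residue at $z=w$ is $-e^{(Y-X)w}$, whose integral over a circle is zero. Now expand the $w$-circle to $\Sigma$. Since $X>0$, we may open the $z$-loop into $\Gamma$.

Uniformly on $|z|\ge1$, we have $\tilde G=G\cdot(1+O(1/N))$. Lemma 1 with $\gamma=1/N$ gives (B). ∎

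## 6. The soft edge: proof of (C)

**Lemma 2.** Let $\nu$ be a probability measure on $[-\varepsilon,\varepsilon]$, and put

$$
\psi(z)=\frac13\int\frac{z^3}{1-tz}\,\nu(dt). \tag{6}
$$

For every $D>0$ there are $C,\varepsilon_0>0$, depending only on $D$ and $R$, such that for $\varepsilon\le\varepsilon_0$,

$$
|e^{\psi(z)}-e^{z^3/3}|\le C\varepsilon e^{-D|z|}\ \text{ on }\Gamma,\qquad
|e^{-\psi(w)}-e^{-w^3/3}|\le C\varepsilon e^{-D|w|}\ \text{ on }\Sigma.
$$

*Proof.* Choose $\varepsilon_0\le1/(4R)$ with $5(D+1)\varepsilon_0^2<1$. On both contours, $|1-tz|\ge\frac12$ for $|t|\le\varepsilon$. On the arcs this holds because $|tz|\le\frac12$. On the rays it holds because they make an angle $\pi/4$ with the real axis. Hence

$$
|\psi(z)-z^3/3|=\frac13\Big|\int\frac{tz^4}{1-tz}\,\nu(dt)\Big|\le\varepsilon|z|^4. \tag{7}
$$

On all four rays $\operatorname{Re}z^2=0$, so

$$
\operatorname{Re}\frac{z^3}{1-tz}=\frac{\operatorname{Re}(z^3-t|z|^2z^2)}{|1-tz|^2}=\frac{\operatorname{Re}z^3}{|1-tz|^2}.
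$$

On the rays of $\Gamma$ we have $\operatorname{Re}z^3=-|z|^3/\sqrt2$. So both $\operatorname{Re}\psi(z)$ and $\operatorname{Re}z^3/3$ are at most

$$
-\frac{|z|^3}{5(1+\varepsilon_0|z|)^2}\le C'-(D+1)|z|,
$$

where $C'$ exists by the choice of $\varepsilon_0$. By (7), the bound $C'-(D+1)|z|$ also holds on the arc after enlarging $C'$.

The first estimate now follows from (7) and the inequality $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$. On the rays of $\Sigma$ we have $\operatorname{Re}w^3=+|w|^3/\sqrt2$, so the same argument applies to $-\psi$. ∎

*Proof of (C).* Put $x=A+BX$ and $y=A+BY$. Substitute $z\to z_0+z/B$ and $w\to z_0+w/B$. This gives exactly

$$
B\,\bar{\mathcal K}_N(x,y)=e^{Bz_0(Y-X)}K[\tilde G/S_r](X,Y),\qquad
\tilde G(z)=e^{-Az/B}\,\frac{G_N(z_0+z/B)}{G_N(z_0)}. \tag{8}
$$

For $\mathcal K_N$, the exponential prefactor in the first equation is replaced by $(x/y)^{\alpha/2}=1+O(\varepsilon^2)$ in case (L). In case (H) it is replaced by $e^{B^2(Y^2-X^2)/2}=1+O(\varepsilon)$. Explicitly,

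$$
\tilde G(z)=\frac{e^{-2N\varepsilon z}(1+\varepsilon z)^{N+\alpha}}{(1-\varepsilon z)^{N-r}}\quad\text{(L)},\qquad
\tilde G(z)=\frac{e^{-N\varepsilon z-N\varepsilon^2z^2/2}}{(1-\varepsilon z)^{N-r}}\quad\text{(H)}.
$$

For large $N$, the contours open into $\Gamma$ and $\Sigma$ without meeting each other or a pole. Indeed, the $z$-poles $s_i$ and $1/\varepsilon$ lie to the right of $\Gamma$, and the $w$-pole $-1/\varepsilon$ of case (L) lies to the left of $\Sigma$.

There is no contribution from infinity. The displayed formulas show that the integrand decays exponentially in $|\arg z|\le\pi/4$. It also does so in $|\arg(-w)|\le\pi/4$ for (L), and in $\pi/2\le|\arg w|\le3\pi/4$ for (H).

Now use the identity

$$
\frac{d}{dt}\Big(-\log(1-tz)-tz-\frac{t^2z^2}2\Big)=\frac{t^2z^3}{1-tz}. \tag{9}
$$

Integrate it over $[-\varepsilon,\varepsilon]$ in case (L), and over $[0,\varepsilon]$ in case (H). On that interval, $\nu(dt)=3Nt^2\,dt$ is a probability measure. With $\psi$ as in (6), we obtain

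$$
\tilde G=Q\,e^{\psi},\qquad Q(z)=(1+\varepsilon z)^\alpha(1-\varepsilon z)^r,
$$

where $\alpha=0$ in case (H).

On the contours $|1\pm\varepsilon z|\ge\frac12$, so $Q^{\pm1}=1+O(\varepsilon|z|^{\alpha+r})$. Write

$$
\tilde G^{\pm1}-G^{\pm1}=Q^{\pm1}(e^{\pm\psi}-G^{\pm1})+(Q^{\pm1}-1)\,G^{\pm1}.
$$

Lemma 2 with $D>\max_{X\in I}|X|$ shows that the hypothesis of Lemma 1 holds with $\gamma=\varepsilon$. This proves (C) and completes the proof of the theorem. ∎

## 7. Two complements

Neither is needed for the theorem.

**The rate $N^{-1/3}$ is sharp.** Take case (L) with $r=0$ and $\alpha\ge1$. The measure $\nu$ is symmetric, so (7) improves to $O(\varepsilon^2|z|^5)$. Lemma 2 then holds with $\varepsilon^2$ in place of $\varepsilon$. Also

$$
Q^{\pm1}=1\pm\alpha\varepsilon z+O(\varepsilon^2|z|^{2\alpha}).
$$

The only term of order $\varepsilon$ in the integrand thus comes from the factor $1+\alpha\varepsilon(z-w)$. It contributes $-\alpha\varepsilon f[G]\,g[G]$, so

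$$
B\,\mathcal K_N(A+BX,A+BY)=K[G](X,Y)+\frac{\alpha}{(2N)^{1/3}}\,\mathrm{Ai}(X)\mathrm{Ai}(Y)+O(N^{-2/3}).
$$

Expansions of this kind for the unperturbed kernel are known; see [C].

**Every aspect ratio.** In case (L), let the integer $\alpha\ge0$ depend on $N$ in any way. Put $m=N+\alpha$, $p=N-r$ and $\kappa=(m^{-1/2}+p^{-1/2})^{-1/3}$. Use the scaling

$$
A=(\sqrt m+\sqrt p)^2,\qquad B=\frac{\sqrt m+\sqrt p}{\kappa},\qquad z_0=-\frac{\sqrt p}{\sqrt m+\sqrt p}.
$$

With $u=\kappa/\sqrt m$ and $v=\kappa/\sqrt p$, formula (8) holds with

$$
\tilde G(z)=e^{-(mu+pv)z}(1+uz)^m(1-vz)^{-p}.
$$

We have $mu^2=pv^2$ and $mu^3+pv^3=1$. So (9) gives $\tilde G=e^\psi$, where $\nu$ is the probability measure with density $3mt^2$ on $[-u,0]$ and $3pt^2$ on $[0,v]$.

Moreover $u\le v\le p^{-1/3}$, and $mu+pv\to\infty$ uniformly in $\alpha$. The contours therefore open as before, and Lemmas 1 and 2 give

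$$
e^{Bz_0(X-Y)}B\,\bar{\mathcal K}_N(A+BX,A+BY)=K[G/S_q](X,Y)+O(N^{-1/3}+\delta),
$$

uniformly in $\alpha$. This is the critical kernel limit of [BBP] for every aspect ratio, including ratios that tend to infinity.
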